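\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:AS}}
\newtheorem*{introB}{Theorem \ref{thm:nil}}

\newcommand{\real}{\mathbb R}
\newcommand{\comp}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\Kas}{\mathfrak{KK}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
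\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Atiyah-Segal theorem in $\KK$-theory]{A short proof of the Atiyah-Segal completion theorem in $\KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Atiyah-Segal completion theorem of Arano and Kubota, for every compact Lie group and every family of subgroups, including the comparison of filtrations. Euler classes show that an object of the Kasparov category is nilpotent for the family as soon as a product of augmentation ideals annihilates it. The theorem follows by applying this to Koszul objects. No earlier completion theorem and no spectral sequence is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A closed subgroup $H$ of a compact Lie group $G$ singles out two submodules of the $R(G)$-module $\KK^G(A,B)$. One is
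\[
\J_G^H(A,B):=\Ker\bigl(\Res_G^H:\KK^G(A,B)\to\KK^H(A,B)\bigr),
\]
and the other is $I_G^H\KK^G(A,B)$, where $I_G^H:=\Ker(R(G)\to R(H))$ is the augmentation ideal. Letting $H$ run through a family $\F$ and forming products, one obtains two filtrations $(\J_G^\F)^*(A,B)$ and $(I_G^\F)^*\KK^G(A,B)$. The first comes from the universal space $E_\F G$, while the second is purely algebraic.

Their comparison goes back to Atiyah and Segal \cite{AS}, who treated the $\K$-theory of spaces and the trivial family. Adams, Haeberly, Jackowski and May \cite{AHJM} allowed arbitrary families, and Phillips \cite{Ph} passed from spaces to $\Cst$-algebras. Uuye \cite{Uu} carried the argument of \cite{AHJM} over to $\KK$-theory, assuming that $\KK^H_*(A,B)$ is finitely generated for every closed $H\le G$. Arano and Kubota \cite[Theorems 3.13 and 3.19]{AK} showed that it is enough to assume this for $H=G$. Their result, which we reprove, is stated in the Kasparov category $\sigma\Kas^G$ of separable $\sigma$-$G$-$\Cst$-algebras. Let $\FC$ be the subcategory of objects that are $\KK^H$-contractible for all $H\in\F$, and let $\tilde B$ be the algebra of continuous functions from $E_\F G$ to $B$.

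\begin{introA}[Arano-Kubota]
Suppose that $\KK^G_0(A,B)$ and $\KK^G_1(A,B)$ are finitely generated over $R(G)$. Then the two filtrations above are equivalent, and
\[
\KK^G(A,B)^\wedge_{I_G^\F}\cong\KK^G(A,\tilde B)\cong\RKK^G(E_\F G;A,B)\cong\sigma\Kas^G/\FC(A,B).
\]
The maps from $\KK^G(A,B)$ to the last three groups are isomorphisms on the graded quotients of the filtration $(\J_G^\F)^*$.
\end{introA}

The difficulty is that finite generation need not pass to subgroups, so the induction of \cite{AHJM} does not apply. Arano and Kubota get around this by moving to a torus. They first reduce to cyclic subgroups, by way of a comparison theorem for Hodgkin groups. They then embed $G$ in a product $U$ of unitary groups and compare filtrations in groupoid equivariant $\KK$-theory over $U/G$, gluing in the Cuntz picture. For the torus they invoke Uuye's completion theorem. A second tower with finitely generated $\KK$-groups and the ABC spectral sequence finish the argument. We know of no other proof in this generality.

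Our proof needs none of these steps. We run the induction over subgroups on a hypothesis that does survive restriction, namely that an ideal annihilates an object. Call $D$ \emph{$\F$-nilpotent} if $(\J_G^\F)^q(-,D)=0$ for some $q$.

\begin{introB}
An object $D$ of $\sigma\Kas^G$ is $\F$-nilpotent if and only if $(I_G^\F)^p\cdot\id_D=0$ for some $p$.
\end{introB}

This statement involves no finiteness assumption. To use it, we cone off high powers of the generators of $(I_G^\F)^p$ on $B$. The resulting Koszul object is $\F$-nilpotent, so the map to it from $B$ factors through a finite stage of $E_\F G$. This one factorization yields all the assertions of Theorem \ref{thm:AS}. Finite generation is used only to choose the exponents, and only for the group $G$.

Several of the ideas are borrowed. Induction over subgroups by means of Euler classes is the method of \cite{AHJM}. Nilpotence for a family, and its study through Euler classes and flag manifolds, is developed for spectra by Mathew, Naumann and Noel \cite{MNN1,MNN2}. For finite groups, Bunke \cite{Bu} uses an Euler class in $\KK$-theory to treat the family of proper subgroups. The comparison of universal spaces with Koszul complexes over $R(G)$ is due to Greenlees \cite{Gr}. Tokic \cite{To} recently identified the two completions of modules over tempered cohomology theories, including $\K$-theory, for finite groups and without the filtrations. Lemma \ref{lem:Euler} can be deduced from Segal's theory of supports \cite{Se}, on which \cite{AHJM} and \cite{AK} rely, but we prove it directly. Lemma \ref{lem:Koszul} is a finite form of the classical fact that higher Koszul homology over a noetherian ring is pro-zero; see \cite{GM}, and \cite{BIKO,MS} for Koszul objects and completion in triangulated categories. Our contribution is to combine these ideas so that the change of groups and the finiteness hypothesis are dealt with separately.

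Section \ref{section:2} lists the results that we quote and sets up the Milnor tower. Theorem \ref{thm:nil} is proved in Section \ref{section:3} and the completion theorem in Section \ref{section:4}. Appendix \ref{section:App} verifies the formal properties of $\tilde B$.

\section{Preliminaries in the Kasparov category}\label{section:2}
In this section we fix the setting and prove two standard lemmas of relative homological algebra (compare \cite{Bou,Ch}). Throughout, $G$ is a compact Lie group, subgroups are closed, and representations are unitary and finite dimensional.

A separable $\sigma$-$G$-$\Cst$-algebra is a countable projective limit of separable $G$-$\Cst$-algebras. The category $\sigma\Kas^G$ of these algebras is constructed in \cite[Appendix A]{AK}, following \cite{Ka2,Bon,MN}. This construction is needed to state the theorem, and it is all that we take from \cite{AK}. It has the usual formal properties.
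\begin{itemize}
\item[(K1)] The category is triangulated, with $\Sigma^2\cong\id$. Mapping cone sequences and equivariantly semisplit extensions give exact triangles. Tensor products descend to it, so composition and $\Sigma$ are linear over $R(G)=\KK^G(\comp,\comp)$.
\item[(K2)] The functor $\Res_G^H$ is exact and respects tensor products. It has the right adjoint $\Ind_H^G$. The unit $D\to\Ind_H^G\Res_G^HD\cong D\otimes C(G/H)$ is the inclusion of the constants, and the counit is evaluation at the identity of $G$ (see \cite[Section 3.2]{MN}).
\end{itemize}
Besides elementary commutative algebra and representation theory, we quote three classical theorems.
\begin{itemize}
\item[(C1)] The ring $R(G)$ is noetherian \cite[Corollary 3.3]{Se}.
\item[(C2)] A closed smooth $G$-manifold is a finite $G$-CW-complex \cite{Il}. In particular, its stabilizers fall into finitely many conjugacy classes.
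\item[(C3)] For a representation $V$ of $G$, the Bott element in $\KK^G(\comp,C_0(V))$ is invertible \cite[Section 5]{Ka1}. Its value at the origin is the Euler class $\lambda(V):=\sum_i(-1)^i[\Lambda^iV]\in R(G)$.
\end{itemize}

Let $\F$ be a \emph{family}, that is, a nonempty set of subgroups closed under conjugation and passage to subgroups. Since $G$ has only countably many conjugacy classes of subgroups, we can fix $H_1,H_2,\ldots\in\F$ such that each member of $\F$ is subconjugate to $H_p$ for infinitely many $p$.

\begin{defn}
We set $I_p=(I_G^\F)^p:=I_G^{H_1}\cdots I_G^{H_p}$. We write $\J_p=(\J_G^\F)^p$ for the ideal of $\sigma\Kas^G$ formed by the composites $f_1\circ\cdots\circ f_p$ with $f_i\in\J_G^{H_i}$. The completion of an $R(G)$-module $M$ is $M^\wedge_{I_G^\F}:=\varprojlim M/I_pM$. Two decreasing filtrations are \emph{equivalent} if every term of each contains a term of the other.
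\end{defn}

If $x\in I_G^H$, then $x\cdot\id_B\in\J_G^H$. Hence
\begin{equation}\label{eq:easy}
I_p\KK^G(A,B)\subset\J_p(A,B).
\end{equation}
Both $\J_G^H$ and $I_G^H$ depend only on the conjugacy class of $H$ and decrease as $H$ grows. So for any $p$ and $q$, all large $r$ satisfy
\begin{equation}\label{eq:cofinal}
\J_G^{H_{p+1}}\circ\cdots\circ\J_G^{H_r}\subset\J_q,\qquad I_G^{H_{p+1}}\cdots I_G^{H_r}\subset I_q.
\end{equation}
In particular, every power of $I_p$ contains some $I_r$. For the same reason, another choice of the sequence $(H_p)$ gives equivalent filtrations.

\begin{defn}
An object $D$ is \emph{$\F$-nilpotent}, or simply \emph{nilpotent}, if there is $q$ such that $\J_q(A,D)=0$ for all $A$.
\end{defn}

\begin{lem}\label{lem:thick}
The nilpotent objects form a triangulated subcategory that is closed under retracts. It contains $D\otimes C(G/H)$ for all $D$ and all $H\in\F$.
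\end{lem}
\begin{proof}
Closure under retracts and $\Sigma^{\pm1}$ is clear. Let $D'\to D\to D''\to\Sigma D'$ be exact, with $\J_p(-,D'')=0$ and $\J_q(-,D')=0$. For $r$ as in \eqref{eq:cofinal}, an element of $\J_r(A,D)$ has the form $f\circ f'$ with $f\in\J_p$ and $f'\in\J_q$. Then $f$ lifts to $D'$, and the composite of this lift with $f'$ is zero. Thus $D$ is nilpotent. Finally, $\J_G^H(-,D\otimes C(G/H))=0$ by (K2), and if $H\in\F$ then $\J_q\subset\J_G^H$ for large $q$.
\end{proof}

Next we recall the Milnor tower, which is also the model used in \cite{AK}. For a compact $G$-space $X$, let $cX$ be the open cone $([0,\infty)\times X)/(\{0\}\times X)$. Then $C_0(cX)$ is the mapping cone of $\comp\to C(X)$, so every $B$ lies in an exact triangle
\begin{equation}\label{eq:cone}
B\otimes C_0(cX)\to B\to B\otimes C(X)\to\Sigma(B\otimes C_0(cX)),
\end{equation}
natural in $X$, whose first map is evaluation at the vertex. Let $E_p$ be the join $G/H_1*\cdots*G/H_p$, and set
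\[
\tilde B_p:=B\otimes C(E_p),\qquad N_p:=B\otimes C_0(cE_p),\qquad N_0:=B.
\]
We write $\alpha_p:B\to\tilde B_p$ for the inclusion of the constants and $\rho_p^q:\tilde B_q\to\tilde B_p$, $q\ge p$, for the restriction maps.

\begin{lem}\label{lem:tower}
The Milnor tower has the following properties.
\begin{enumerate}
\item Each $\tilde B_p$ is nilpotent.
\item $\J_p(A,B)$ is the kernel of $(\alpha_p)_*:\KK^G(A,B)\to\KK^G(A,\tilde B_p)$.
\item If $K$ is nilpotent, the maps $\alpha_p^*$ induce a bijection
\[
\varinjlim_p\KK^G(\tilde B_p,K)\to\KK^G(B,K).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The cone on a join is the product of the cones. Hence \eqref{eq:cone} gives exact triangles
\[
N_p\to N_{p-1}\to N_{p-1}\otimes C(G/H_p)\to\Sigma N_p.
\]
By the octahedral axiom, $\tilde B_p$ is an iterated extension of the objects $N_{i-1}\otimes C(G/H_i)$ with $i\le p$. So (1) follows from Lemma \ref{lem:thick}.

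By (K2), a morphism into $N_{p-1}$ lies in $\J_G^{H_p}$ if and only if it lifts to $N_p$. In particular, $N_p\to N_{p-1}$ lies in $\J_G^{H_p}$. Lifting one factor at a time, we see that a morphism into $B$ lies in $\J_p$ if and only if it lifts to $N_p$. This is (2).

For nilpotent $K$, \eqref{eq:cofinal} now gives $\varinjlim_p\KK^G_*(N_p,K)=0$. Taking the direct limit of the long exact sequences of \eqref{eq:cone} for $X=E_p$, we obtain (3).
\end{proof}

Let $E$ be the mapping telescope of $E_1\subset E_2\subset\cdots$. It is a locally compact version of Milnor's model of $E_\F G$. We let $\tilde B:=C(E,B)$ be the $\sigma$-$G$-$\Cst$-algebra of all continuous functions $E\to B$. It comes with the inclusion of the constants $\alpha:B\to\tilde B$ and with restriction maps $\rho_p:\tilde B\to\tilde B_p$.

\section{Euler classes and nilpotent objects}\label{section:3}
In this section we show that nilpotence can be read off from the action of the representation ring.

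\begin{thm}\label{thm:nil}
An object $D$ of $\sigma\Kas^G$ is $\F$-nilpotent if and only if $I_p\cdot\id_D=0$ for some $p$.
\end{thm}

The proof rests on two lemmas about characters. We call a compact Lie group \emph{cyclic} if the powers of some element are dense in it. By Kronecker's theorem, this means that it is abelian and its group of components is cyclic.

\begin{lem}\label{lem:cover}
Every subgroup $H$ of $G$ has cyclic subgroups $S_1,\dots,S_m$ such that $I_G^{S_1}\cdots I_G^{S_m}\subset I_G^H$.
\end{lem}
\begin{proof}
Embed $H$ in $U(n)$ and let it act on the manifold of complete flags in $\comp^n$. Every element fixes a flag. The stabilizers are abelian, and by (C2) they are finite in number up to conjugacy. Each stabilizer $S$ is the union of the preimages of the cyclic subgroups of $\pi_0(S)$. Thus the conjugates of finitely many cyclic subgroups $S_j$ cover $H$. A virtual character of $G$ that vanishes on every $S_j$ therefore vanishes on $H$.
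\end{proof}

\begin{lem}\label{lem:Euler}
Let $L$ be a subgroup of $G$ not in $\F$, and let $p\ge1$. Then $L$ has a representation $V$ such that $V^L=0$ and $\lambda(V)\in I_pR(L)$.
\end{lem}
\begin{proof}
Suppose not. The classes $\lambda(V)$ with $V^L=0$ form a multiplicative set, so some prime ideal contains $I_pR(L)$ and avoids all of them. Hence there is a ring homomorphism $\varphi:R(L)\to k$ to an algebraically closed field such that
\[
\varphi(I_pR(L))=0,\qquad\varphi(\lambda(V))\ne0\quad\text{whenever }V^L=0.
\]

We first show that $L$ is cyclic. Suppose that $L$ has an irreducible representation $W$ of dimension at least $2$, and let $V$ be the space of traceless endomorphisms of $W$. By Schur's lemma, $V^L=0$. Each $l\in L$ is diagonalizable on $W$, and so fixes a nonzero vector of $V$. Therefore the character $l\mapsto\det(1-l|_V)$ of $\lambda(V)$ is zero, which contradicts $\varphi(\lambda(V))\neq0$. Thus $L$ is abelian. Since $\lambda(\chi)=1-\chi$ for $\chi$ in the dual group $\hat L$, the map $\varphi$ embeds $\hat L$ in $k^\times$. Finite subgroups of $k^\times$ are cyclic, so $L$ is cyclic.

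Next we conjugate $L$ into a member of $\F$. The prime ideal $\Ker(\varphi\circ\Res_G^L)$ contains $I_p$. By Lemma \ref{lem:cover} it contains $I_G^S$ for some cyclic $S\in\F$. For a representation $W$ of $G$, consider the monic polynomial
\[
P_W(t):=\sum_i(-1)^i[\Lambda^iW]\,t^{\dim W-i}\in R(G)[t].
\]
Its restriction to an abelian subgroup is $\prod(t-\chi)$, where $\chi$ runs over the weights of $W$ on that subgroup, with multiplicity. By Frobenius reciprocity, every $\chi\in\hat S$ is a weight of some $W$. Hence $R(S)$ is integral over its subring $R(G)/I_G^S$. As $k$ is algebraically closed, there is a ring homomorphism $\psi:R(S)\to k$ with
\[
\psi\circ\Res_G^S=\varphi\circ\Res_G^L.
\]
Apply both sides to $P_W$ and compare roots. The images under $\psi$ of the weights of $W|_S$ are the images under $\varphi$ of the weights of $W|_L$, with multiplicity. In particular $\psi(\hat S)\subset\varphi(\hat L)$, and the homomorphism $(\varphi|_{\hat L})^{-1}\circ\psi:\hat S\to\hat L$ carries the weights of $W|_S$ to those of $W|_L$. Its dual $\theta:L\to S$ thus satisfies
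\[
\tr(\theta(l)|_W)=\tr(l|_W)\qquad\text{for all $l\in L$ and all $W$.}
\]
Characters separate conjugacy classes, so $l$ is conjugate in $G$ to $\theta(l)\in S$. Taking for $l$ a topological generator of $L$, we get $L\in\F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
If $\J_p(-,D)=0$, then $I_p\cdot\id_D=0$ by \eqref{eq:easy}.

Conversely, let $I_p\cdot\id_D=0$. We show that $D\otimes C(G/L)$ is nilpotent for every subgroup $L$; the case $L=G$ is the theorem. By induction on the dimension and the number of components, we may assume this for all proper subgroups of $L$. By Lemma \ref{lem:thick} we may also assume that $L\notin\F$.

Take $V$ as in Lemma \ref{lem:Euler}, with unit sphere $S(V)$, and put $D_L:=\Res_G^LD$. Since $cS(V)=V$, (C3) turns \eqref{eq:cone} into an exact triangle
\[
D_L\xra{\lambda(V)}D_L\to D_L\otimes C(S(V))\to\Sigma D_L
\]
in $\sigma\Kas^L$. The first map is zero because $\lambda(V)\in I_pR(L)$, so the second has a left inverse. Applying $\Ind_L^G$, we find that $D\otimes C(G/L)$ is a retract of $D\otimes C(G\times_LS(V))$.

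By (C2), $S(V)$ is a finite $L$-CW-complex, and its stabilizers are proper subgroups because $V^L=0$. Hence $C(G\times_LS(V))$ is a finite iterated extension of algebras $C_0(\real^n)\otimes C(G/L')$ with $L'\subsetneq L$. These extensions are equivariantly semisplit, since the algebras are commutative and $G$ is compact. Tensoring them with $D$, we conclude by the induction hypothesis and Lemma \ref{lem:thick}.
\end{proof}

The reduction to cyclic subgroups \cite[Corollary 3.11 (1)]{AK} is a special case. We shall not need it below.

\begin{cor}
For the family $\Z$ generated by the cyclic subgroups, $(\J_G^\Z)^n=0$ for some $n$.
\end{cor}
\begin{proof}
Lemma \ref{lem:cover} with $H=G$ gives $I_p=0$ for large $p$. So $\comp$ is nilpotent, and the morphism $C_0(cE_n)\to\comp$, which lies in $\J_n$, vanishes for some $n$. Then $N_n\to B$ vanishes for every $B$, and Lemma \ref{lem:tower} (2) gives $\J_n=0$.
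\end{proof}

\section{The completion theorem}\label{section:4}
In this section we prove the theorem of Arano and Kubota. By Proposition \ref{prp:tel} (2), the groups $\RKK^G(E_\F G;A,B)$ and $\sigma\Kas^G/\FC(A,B)$ are canonically identified with $\KK^G(A,\tilde B)$ for all $A$ and $B$. We filter all three by $\J_p(A,\tilde B)$.

\begin{thm}\label{thm:AS}
Let $\F$ be a family of subgroups of a compact Lie group $G$. Let $A$ and $B$ be objects of $\sigma\Kas^G$ for which $\KK^G_0(A,B)$ and $\KK^G_1(A,B)$ are finitely generated over $R(G)$.
\begin{enumerate}
\item The filtration $(\J_G^\F)^*(A,B)$ is equivalent to $(I_G^\F)^*\KK^G(A,B)$.
\item The canonical maps from $\KK^G(A,B)$ induce isomorphisms
\[
\KK^G(A,B)^\wedge_{I_G^\F}\cong\KK^G(A,\tilde B)\cong\RKK^G(E_\F G;A,B)\cong\sigma\Kas^G/\FC(A,B).
\]
\item The maps from $\KK^G(A,B)$ to the last three groups induce isomorphisms on all the quotients $\J_p/\J_{p+1}$, $p\geq 0$, where $\J_0$ denotes the whole group.
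\end{enumerate}
\end{thm}

We write $h(D):=\KK^G_0(A,D)\oplus\KK^G_1(A,D)$, and $f_*$ for $h(f)$. The finiteness of $h(B)$ enters only through the next lemma.

\begin{lem}\label{lem:Koszul}
Suppose that $h(B)$ is finitely generated. Let $I$ be an ideal of $R(G)$ and let $f:B\to D$ be a morphism, where $I\cdot\id_D=0$. Then $f$ has a factorization $B\xra{u}K\xra{g}D$ such that
\begin{itemize}
\item[(a)] $h(K)$ is finitely generated and a power of $I$ annihilates $\id_K$,
\item[(b)] $\Ker u_*\subset Ih(B)$,
\item[(c)] $\image g_*=\image f_*$.
\end{itemize}
\end{lem}
\begin{proof}
By (C1) we can use induction on the number of generators of $I$. For $I=0$, take $u=\id_B$ and $g=f$. Now let $I=I'+(x)$, and let $B\xra{u'}K'\xra{g'}D$ be a factorization that works for $I'$. For each $n\geq1$, choose an exact triangle
\[
K'\xra{x^n}K'\xra{i_n}K_n\xra{\partial_n}\Sigma K'.
\]
Fix $n$ so large that $x^n$ and $x^{n-1}$ have the same kernel on each of the noetherian modules $h(K')$ and $\Coker u'_*$. Since $xg'=0$, we have $g'=g_1i_1$ for some $g_1:K_1\to D$. Completing the pair $(x^{n-1},\id)$ to a morphism of triangles, we obtain $t:K_n\to K_1$ with
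\[
ti_n=i_1,\qquad\partial_1t=x^{n-1}\partial_n.
\]
Set $K:=K_n$, $u:=i_nu'$ and $g:=g_1t$. Then $gu=g'u'=f$.

(a) For any object $Z$, the module $\KK^G_*(Z,K)$ is an extension of the kernel of $x^n$ on $\KK^G_*(Z,K')$ by its cokernel. Taking $Z=A$ shows that $h(K)$ is finitely generated. The kernel and the cokernel are annihilated by $x^n$ and by a power of $I'$, hence by a power of $I$. Taking $Z=K$ gives the second claim.

(b) If $u_*\xi=0$, then $u'_*\xi=x^n\eta$ for some $\eta\in h(K')$. By the choice of $n$, we have $x^{n-1}\eta=u'_*\xi'$ for some $\xi'\in h(B)$. Hence $\xi-x\xi'\in\Ker u'_*\subset I'h(B)$.

(c) The image of $(\partial_n)_*$ is annihilated by $x^n$, and therefore by $x^{n-1}$. So $(\partial_1t)_*=0$, that is, $\image t_*\subset\image(i_1)_*$. It follows that $\image g_*\subset\image g'_*=\image f_*$. The reverse inclusion holds because $f=gu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AS}]
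Fix $p\geq1$. Since $\tilde B_p$ is nilpotent, there is $r\ge p$ such that $I_r$ annihilates its identity. Apply Lemma \ref{lem:Koszul} to $\alpha_p:B\to\tilde B_p$ and $I=I_r$, and write $\alpha_p=gu$ accordingly. By (a), \eqref{eq:cofinal} and Theorem \ref{thm:nil}, the object $K$ is nilpotent.

By the surjectivity in Lemma \ref{lem:tower} (3), $u=v\alpha_q$ for some $q\ge p$ and some $v:\tilde B_q\to K$. Now $gv\alpha_q=\alpha_p=\rho_p^q\alpha_q$. By the injectivity in the same statement, with target $\tilde B_p$, we may enlarge $q$ so that $gv=\rho_p^q$. We have thus inserted $K$ into the tower:
\[
B\xra{\alpha_q}\tilde B_q\xra{v}K\xra{g}\tilde B_p,\qquad v\alpha_q=u,\quad gv=\rho_p^q.
\]
Properties (b) and (c) give
\begin{equation}\label{eq:key}
\Ker(\alpha_q)_*\subset I_ph(B),\qquad\image(\rho_p^q)_*=\image(\alpha_p)_*.
\end{equation}

(1) By Lemma \ref{lem:tower} (2), the first relation in \eqref{eq:key} implies $\J_q(A,B)\subset I_p\KK^G(A,B)$. The opposite comparison is \eqref{eq:easy}.

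(2) The modules $\image(\alpha_p)_*$ form a subtower of $\{h(\tilde B_p)\}_p$ with surjective transition maps. By the second relation in \eqref{eq:key}, the inclusion of this subtower is a pro-isomorphism. Hence $\varprojlim^1h(\tilde B_p)=0$ and $\varprojlim h(\tilde B_p)=\varprojlim\image(\alpha_p)_*$. The Milnor sequence of Proposition \ref{prp:tel} (1), Lemma \ref{lem:tower} (2) and part (1) now give
\[
\KK^G(A,\tilde B)\cong\varprojlim_p\KK^G(A,B)/\J_p(A,B)\cong\KK^G(A,B)^\wedge_{I_G^\F}.
\]
Since $\rho_p\alpha=\alpha_p$, this identifies $\alpha_*$ with the completion map. The other two isomorphisms are those of Proposition \ref{prp:tel} (2).

(3) By Lemma \ref{lem:tower} (2) and Proposition \ref{prp:tel} (3), the maps $\alpha_p$ and $\rho_p$ embed
\[
\KK^G(A,B)/\J_p(A,B)\quad\text{and}\quad\KK^G(A,\tilde B)/\J_p(A,\tilde B)
\]
in $\KK^G(A,\tilde B_p)$. The images agree by \eqref{eq:key}, because $\alpha_p=\rho_p\alpha$ and $\rho_p=\rho_p^q\rho_q$ in $\sigma\Kas^G$. So $\alpha_*$ is an isomorphism modulo $\J_p$ for every $p$, and hence on every graded quotient.
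\end{proof}

\appendix
\section{The mapping telescope as a $\sigma$-$\Cst$-algebra}\label{section:App}
In this appendix we check the properties of $\tilde B=C(E,B)$ used above. They are formal and require no finiteness assumption.

By $\RKK^G(E_\F G;A,B)=\RKK^G(E;A,B)$ we mean the group of homotopy classes of equivariant Kasparov $C(E,A)$-$C(E,B)$ bimodules whose left action is $C(E)$-linear. For $\Cst$-algebras $A$ and $B$ this is Kasparov's group \cite{Ka2}, which is usually written with $C_0(E)$ in place of $C(E)$. Indeed, once the operator is normalized to be a contraction, a cycle in either picture amounts to a compatible system of cycles over the compact invariant subsets of $E$.

\begin{prp}\label{prp:tel}
Let $A$ and $B$ be any objects of $\sigma\Kas^G$.
\begin{enumerate}
\item The maps $\rho_p$ give an exact sequence
\[
0\to{\varprojlim}^1\KK^G_{*+1}(A,\tilde B_p)\to\KK^G_*(A,\tilde B)\to\varprojlim\KK^G_*(A,\tilde B_p)\to0.
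\]
\item The cone of $\alpha$ lies in $\FC$, and $\KK^G_*(Z,\tilde B)=0$ for all $Z\in\FC$. There are canonical isomorphisms
\[
\RKK^G(E;A,B)\cong\KK^G(A,\tilde B)\cong\sigma\Kas^G/\FC(A,B),
\]
compatible with the maps from $\KK^G(A,B)$.
\item $\J_p(A,\tilde B)$ is the kernel of $(\rho_p)_*:\KK^G(A,\tilde B)\to\KK^G(A,\tilde B_p)$.
\end{enumerate}
\end{prp}
The first sentence of (2) determines $\alpha:B\to\tilde B$ up to unique isomorphism. Thus $\tilde B$ is the right approximation of $B$ that is denoted by the same symbol in \cite{AK}.

\begin{proof}
(1) An element of $\tilde B$ is a sequence of paths $f_p\in C([0,1],\tilde B_p)$ with $f_p(1)=\rho_p^{p+1}(f_{p+1}(0))$, and $\rho_p$ sends it to $f_p(0)$. This gives an extension
\[
0\to\prod_pC_0((0,1),\tilde B_p)\to\tilde B\to\prod_p\tilde B_p\to0,
\]
which is semisplit by linear interpolation. The products consist of all sequences, so a cycle or a homotopy over a product is a sequence of cycles or homotopies over the factors. Hence $\KK^G_*(A,-)$ preserves these products. Up to sign, the boundary map is $\id-\mathrm{shift}$ on $\prod_p\KK^G_*(A,\tilde B_p)$. Its kernel is $\varprojlim$ and its cokernel is $\varprojlim^1$.

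(2) Let $H\in\F$. For infinitely many $p$ the group $H$ fixes a point of $G/H_p$, and then $E_{p-1}\to E_p$ is $H$-equivariantly null-homotopic. So $E$ is $H$-contractible and $\alpha$ is an $H$-equivariant homotopy equivalence. Thus the cone of $\alpha$ lies in $\FC$.

If $Z\in\FC$, then $\id_Z\in\J_q$ for every $q$. Therefore
\begin{equation}\label{eq:orth}
\KK^G_*(Z,K)=0\qquad\text{for $Z\in\FC$ and nilpotent $K$.}
\end{equation}
By (1) and Lemma \ref{lem:tower} (1), we get $\KK^G_*(Z,\tilde B)=0$. Morphisms into an object with this property are unchanged by passage to the Verdier quotient \cite[Section 9.1]{Ne}, and $\alpha$ becomes invertible there. This gives the second isomorphism.

For the first, note that $C(E)$ acts centrally on any Hilbert $C(E,B)$-module. Hence a left action of $A$ extends uniquely to a $C(E)$-linear action of $C(E,A)$, and the Kasparov conditions for the two actions are equivalent. So the two groups have the same cycles and the same homotopies.

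(3) Let $a:\tilde B\to\tilde B\otimes C(E_p)$ be the inclusion of the constants, and let $b:=\alpha\otimes\id:\tilde B_p\to\tilde B\otimes C(E_p)$. By Lemma \ref{lem:tower} for $\tilde B$, their common target is nilpotent and $\J_p(A,\tilde B)$ is the kernel of $a_*$. The cone of $b$ is nilpotent and lies in $\FC$, so it is zero by \eqref{eq:orth}, and $b$ is invertible. Since $a\alpha=b\rho_p\alpha$, the difference $a-b\rho_p$ factors through the cone of $\alpha$, so it vanishes by \eqref{eq:orth}. Hence $a_*$ and $(\rho_p)_*$ have the same kernel.
\end{proof}

\end{document}
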